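# The power of the conditional randomization test and knockoffs, without approximate message passing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Janson computed the limiting power of the conditional randomization test (CRT), of multiple testing with CRT p-values, and of model-X knockoffs, each with marginal, least squares and lasso statistics. Their lasso results rest on the theory of approximate message passing (AMP). We give one short proof of all nine results that assumes nothing about the asymptotics of the lasso. The distribution function of a lasso coefficient is the power function of a leave-one-out test, so the power calculation itself yields the limit law of the lasso and its fixed-point equations.

## 1. The theorem

The main result of [1] consists of its Theorems 1–3 and 5–7, with Theorem 7 spelled out in Theorem 12. Numbering refers to the arXiv version of October 2020. We state these results as one theorem, after dividing the covariates by $\sqrt n$ and multiplying the coefficients by $\sqrt n$.

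### Model and statistics

Let
$$y=X\beta+\varepsilon,\qquad X_{ij}\overset{\rm iid}{\sim}\mathcal N(0,1/n),\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n),\qquad p/n\to\kappa\in(0,\infty),\tag{1}$$
where $\sigma>0$ and $X,\beta,\varepsilon$ are independent. The columns of $X$ are $x_1,\dots,x_p$.

A deterministic sequence $\beta$ is *regular* if its empirical law converges to that of a random variable $B$, and $\|\beta\|^2/p\to\mathbb EB^2<\infty$. The letters $Z,Z',Z_j$ denote independent standard normals, independent of $B$. Write $\eta(x;a)=\operatorname{sgn}(x)(|x|-a)_+$.

The lasso minimizes $\frac12\|y-Xb\|^2+\lambda\|b\|_1$, with $\lambda>0$ fixed. Each of the three methods has coefficients $\hat b$, a residual $r$, and parameters $\zeta,\tau,\psi$:

| Method | $\hat b$ | $r$ | $\zeta$ | $\tau^2$ | $\psi(x)$ |
|---|---|---|---|---|---|
| marginal | $X^\top y$ | $y$ | $1$ | $\sigma^2+\kappa\mathbb EB^2$ | $x$ |
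| least squares, $\kappa<1$ | $(X^\top X)^{-1}X^\top y$ | $y-X\hat b$ | $1-\kappa$ | $\sigma^2/(1-\kappa)$ | $x$ |
| lasso | the minimizer | $y-X\hat b$ | see (2) | see (2) | $\eta(x;\lambda/\zeta)$ |

For the lasso,
$$\zeta=1-\kappa\,\mathbb P(|B+\tau Z|>\lambda/\zeta),\qquad \tau^2=\sigma^2+\kappa\,\mathbb E\big(\eta(B+\tau Z;\lambda/\zeta)-B\big)^2.\tag{2}$$
These are the equations of [1], with $\tau_\lambda=\tau$ and $\alpha_\lambda=\lambda/(\zeta\tau)$.

### Procedures

The CRT [2] computes a p-value $P_j$ by redrawing covariate $j$ from its law given the other covariates. For the first two methods its statistic is $\hat b_j$. For the lasso it is the distilled statistic [3], the inner product of $x_j$ with the residual of $y$ on the other columns. Put $\pi(s)=1-\Phi(s)$ for one-sided tests and $\pi(s)=2(1-\Phi(|s|))$ for two-sided tests.

Knockoffs [2] appends an independent copy of $X$, computes $\hat b\in\mathbb R^{2p}$, and sets $W_j=f(\hat b_j,\hat b_{p+j})$, where $f$ is continuous and antisymmetric.

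Each selection rule below has nested candidate sets $\mathcal S_t$. At level $q$ it selects the largest one with $\hat N(t)\le q|\mathcal S_t|/p$, and selects nothing if there is none.

| Rule | Range of $t$ | $\mathcal S_t$ | $p\hat N(t)$ |
|---|---|---|---|
| Benjamini–Hochberg (BH) | $(0,1)$ | $\{j:P_j\le t\}$ | $pt$ |
| AdaPT | $(0,1)$ or $(0,\frac12)$ | $\{j:P_j\le t\}$ | $1+\#\{j:P_j\ge1-t\}$ |
| knockoffs | $(0,\infty)$ | $\{j:W_j\ge1/t\}$ | $1+\#\{j:W_j\le-1/t\}$ |

We say that a rule *follows the independent model* $(B,P)$ if the following holds for all but countably many $q\in(0,1)$. The proportion of non-nulls selected (TPP) converges in probability to the same constant as it would if the $(\beta_j,P_j)$ were i.i.d. copies of $(B,P)$. When that constant is positive, the same is true of the false discovery proportion (FDP). The definition for $(B,W)$ is analogous. The constants are given in (11).

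**Theorem.** *System (2) has exactly one solution in $(0,\infty)^2$. For each of the three methods, the following hold.*

**(a) One test.** *If $\beta$ is regular and $\beta_1=h$ is fixed, then $P_1\Rightarrow\pi(h/\tau+Z)$. Thus the CRT has the limiting power of a $z$-test with effect size $h/\tau$.*

*For the first two methods this extends to correlated covariates. In the original scaling, let the other covariates form a matrix $M$ with i.i.d. $\mathcal N(0,\Sigma)$ rows and coefficients $\theta$. Let the tested covariate be $\mathcal N(M\xi,I_n)$ given $M$, with coefficient $h/\sqrt n$. If $\theta^\top\Sigma\theta\to V$ and $\xi^\top\Sigma\xi$ is bounded, the conclusion holds with $V$ in place of $\kappa\mathbb EB^2$.*

**(b) Selection with the CRT.** *Let the $\beta_j$ be i.i.d. copies of $B$, with $\mathbb EB^2<\infty$ and $\gamma=\mathbb P(B=0)<1$. Then BH and AdaPT follow the independent model with $P=\pi(B/\tau+Z)$.*

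**(c) Knockoffs.** *Take $\beta$ as in (b). Compute $\tau$ and $\psi$ with $\kappa$ replaced by $2\kappa$ and the law of $B$ replaced by $\frac12\mathcal L(B)+\frac12\delta_0$. Let*
$$W=f\big(\psi(B+\tau Z),\psi(\tau Z')\big).$$
*Assume that $W$ has no atoms, except that for the lasso an atom at $0$ is allowed. Then knockoffs follows the independent model $(B,W)$.*

Two conventions are needed to match [1].

- For the first two methods with $f(x,y)=x-y$, the independent model is $W=B+\sqrt2\tau Z$. The map $w\mapsto1-\Phi(w/(\sqrt2\tau))$ turns knockoffs into AdaPT with effect $B/(\sqrt2\tau)$. This gives Theorem 6 of [1], where AdaPT has range $(0,\frac12)$ as in their Section 3.2.2.
- When $\xi\ne0$, the two-sided marginal statistic must be centered at its known resampling mean. Without centering, the two-sided claim in their Theorem 1 fails: if $\theta^\top\Sigma\xi$ has a positive limit, the test is asymptotically one-sided.

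## 2. Previous proofs and what is new

The proof in [1] uses the Bayati–Montanari theorem on the lasso [4], which in turn rests on AMP state evolution [5]. It also uses intermediate results of [4], namely Theorem 1.8 and Lemmas 3.1, 4.1, 4.3 and F.3. It then adds a subgradient stability argument for pairs of CRT statistics, a hypergeometric argument for knockoffs, and Sard's theorem for the thresholds.

Weinstein et al. [6] independently obtained the lasso case of (c), also through AMP. A second route to the lasso limit is Gordon's min-max theorem [7, 8]. In this way Celentano, Montanari and Wei [8] analyze the leave-one-out test nonasymptotically, even for correlated designs. Related leave-one-out and Stein methods appear in [9, 10, 11]. Every proof of the lasso power formulas that I know obtains (2) from AMP or from Gordon's theorem.

**The proof below uses neither, and imports no theorem about the lasso.** Its main new step is Proposition 3, which derives (2) from one integration by parts and one algebraic identity. A single proposition then treats the CRT and knockoffs together, and monotonicity in $q$ replaces Sard's theorem.

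The statement is also slightly stronger than in [1]. The variable $B$ may be unbounded, $W$ need not have a density away from zero, and the exceptional set of levels is countable.

Several ingredients are known, and we reprove them.

- The Gaussian conditioning in Lemma 1 is used in [1].
- Inverting a monotone score goes back to Huber [12]. Sengupta and Janson [13, Theorem 2.1] do it for the lasso with a fixed design and $n\ge p$.
- The divergence formula in Lemma 2 is from [14, 15].
- Treating the fixed-point equations in $L^2$ is suggested by [8, 16].
- Analyzing thresholds through uniform convergence follows [17].

Besides elementary convexity and probability, including Gaussian integration by parts, we use one standard fact. It is proved by a net and a union bound; see [18, Theorem 4.4.5] and [19, Theorem 5.2].

**(F)** *There are constants $C,\delta_0>0$ such that, with probability tending to one, $\|X\|_{\rm op}\le C$ and $\|Xu\|\ge\|u\|/2$ for all $u$ with at most $\delta_0n$ nonzero entries.*

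## 3. Two lemmas

In Sections 3–5, $\beta$ is deterministic. For $v\in\mathbb R^n$, put
$$\zeta_n(v)=\frac{\varepsilon^\top v}{n\sigma^2},\qquad \nu_n(v)=\frac{\|v\|}{\sqrt n}.$$
Write $v\approx v'$ if $\|v-v'\|=O_P(1)$. Replacing $v$ by such a $v'$ changes both quantities by $o_P(1)$.

**Lemma 1.** *Let $G$ be an $n\times k$ matrix with i.i.d. $\mathcal N(0,1/n)$ entries, with $k$ fixed. Let $G$, $\varepsilon$ and a random element $H$ be independent. Let $t\in\mathbb R^k$ be a function of $H$, let $e=\varepsilon+Gt$, and let $v$ be a function of $(e,H)$. Then*
$$G^\top v=\frac{e^\top v}{n\sigma^2+\|t\|^2}\,t+\nu_n(v)\Big(I-\frac{tt^\top}{n\sigma^2+\|t\|^2}\Big)^{1/2}Z,\tag{3}$$
*where $Z\sim\mathcal N(0,I_k)$ is independent of $(e,H)$. If $t$ and $\nu_n(v)$ are $O_P(1)$, then*
$$G^\top v=\zeta_n(v)\,t+\nu_n(v)Z+o_P(1).\tag{4}$$

*Proof.* Given $(e,H)$, the rows of $G$ are independent and Gaussian. Row $i$ has mean $e_it/(n\sigma^2+\|t\|^2)$ and covariance $n^{-1}\big(I-tt^\top/(n\sigma^2+\|t\|^2)\big)$. This gives (3). Since $e\approx\varepsilon$, (4) follows. ∎

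For a set $A$ of columns, let $R_A(w)$ be the residual of $w$ on the columns outside $A$. For all three methods,
$$\|R_A(w)-R_A(w')\|^2\le\big(R_A(w)-R_A(w')\big)^\top(w-w').\tag{5}$$
For the first two methods, $R_A$ is the identity or an orthogonal projection. For the lasso, $b$ is optimal exactly when $X^\top r\in\lambda\,\partial\|b\|_1$. Monotonicity of the subdifferential gives $(r-r')^\top X(b-b')\ge0$ for two fits, and this is (5).

Hence $R_A$ is well defined and 1-Lipschitz, and the *score*
$$T_j(c)=x_j^\top R_j(y-cx_j)$$
is nonincreasing in $c$. The distilled statistic is $T_j(0)$. Let $\operatorname{clip}$ denote projection onto $[-\lambda,\lambda]$.

**Lemma 2.** *For the lasso and each fixed $c\ne0$, almost surely*
$$\hat b_j>c\iff T_j(c)>\lambda\operatorname{sgn}c,\qquad \hat b_j\ne0\iff|T_j(0)|>\lambda,\qquad x_j^\top r=\operatorname{clip}T_j(0).\tag{6}$$
*Also, almost surely, $\hat b$ is unique and $\operatorname{div}_yr=n-\|\hat b\|_0$.*

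*Proof.* Any minimizer remains optimal when its $j$th coordinate is frozen. Hence $r=R_j(y-\hat b_jx_j)$, and
$$T_j(\hat b_j)=x_j^\top r\in\lambda\,\partial|\hat b_j|.$$
So $\hat b_j$ is a point where the nonincreasing function $T_j$ meets the nondecreasing graph $\lambda\,\partial|\cdot|$. This gives (6), unless $T_j(c)$ or $T_j(0)$ equals $\pm\lambda$. Such ties have probability zero, because by (3) each score is conditionally a nondegenerate Gaussian or zero.

Applying (6) to all rational $c\neq0$ shows that $\hat b$ is unique. The columns in its support $S$ are therefore linearly independent. Otherwise a small move along $\ker X_S$ would preserve the residual and the signs, and hence optimality.

The signs of $\hat b$ are determined by the positions of the $T_j(0)$ relative to $\pm\lambda$. These scores are continuous in $y$, so in the absence of ties the signs are locally constant. Locally, then, $X_S^\top r$ is constant and $y-r$ lies in the span of $X_S$. Thus $r$ is the projection of $y$ onto the orthogonal complement of that span, plus a constant. Its divergence is $n-|S|$. ∎

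## 4. The residual

By (4), power is governed by two numbers attached to the residual. We now find their limits.

**Proposition 3.** *System (2) has exactly one positive solution. If $\beta$ is regular, then for each method $(\zeta_n(r),\nu_n(r))\to(\zeta,\zeta\tau)$ in probability.*

*Proof.* For the marginal method this is the law of large numbers. For least squares, $\varepsilon^\top r=\|r\|^2\sim\sigma^2\chi^2_{n-p}$. It remains to treat the lasso. Let $J$ be a uniform column index, independent of the data.

**Step 1: bounds.** Comparison with $b=0$ gives $\|r\|^2+2\lambda\|\hat b\|_1\le\|y\|^2$. Since $\|y\|^2/n$ converges in $L^1$ to a constant, $\mathbb E|\hat b_J|\le C$ and $(\zeta_n(r),\nu_n(r))$ is tight.

Let $\Omega_n$ be the event that (F) holds and $\|y\|^2\le Cn$. For large $C$, its probability tends to one. On $\Omega_n$, the set $S=\{j:|\hat b_j|>L\}$ has at most $\delta_0n$ elements if $L$ is a large constant. Therefore
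$$\|\hat b_{S^c}\|^2\le L\|\hat b\|_1=O(n),\qquad \|\hat b_S\|\le2\|y-r\|+2\|X\|_{\rm op}\|\hat b_{S^c}\|=O(\sqrt n).$$
So $\hat b_J\mathbf 1_{\Omega_n}$ is bounded in $L^2$.

**Step 2: the law of the score.** Pass to any subsequence along which $(\zeta_n(r),\nu_n(r))$ converges in law. Call the limit $(\zeta,\nu)$; for now it may be random. We claim that, for each fixed $c$,
$$\big(\zeta_n(r),\nu_n(r),\beta_J,T_J(c)\big)\Rightarrow\big(\zeta,\nu,B,\ \zeta(B-c)+\nu Z\big),\tag{7}$$
with $(\zeta,\nu)$, $B$ and $Z$ independent.

Apply Lemma 1 with $G=x_J$, $H=(J,X_{-J})$, $t=\beta_J-c$ and $v=R_J(y-cx_J)$. We have $v\approx r$, because $\|v-r\|\le|\hat b_J-c|\,\|x_J\|$. The normal variable in (3) is independent of the triple $\big(e^\top v/(n\sigma^2),\nu_n(v),\beta_J\big)$. The first two entries of this triple differ by $o_P(1)$ from $(\zeta_n(r),\nu_n(r))$, which is independent of $J$. This proves (7).

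Cauchy–Schwarz gives $\sigma|\zeta|\le\nu$. Hence the limiting score is zero when $\nu=0$, and in every case it has no atom at $\pm\lambda$. Below, $\mathbb P_*$ and $\mathbb E_*$ are conditional on $(\zeta,\nu)$.

**Step 3: the first equation.** Let $\varphi$ be smooth with compact support, and put $\varphi_n=\varphi(\zeta_n(r),\nu_n(r))$. Since $r$ is 1-Lipschitz in $\varepsilon$,
$$\|\nabla_\varepsilon\varphi_n\|\le C\big(\|r\|+\|\varepsilon\|+\sqrt n\big)/n.$$
Gaussian integration by parts in $\varepsilon$ and Lemma 2 give
$$\mathbb E[\varphi_n\zeta_n(r)]=\frac1n\mathbb E\big[\varphi_n\operatorname{div}r+r^\top\nabla_\varepsilon\varphi_n\big]=\mathbb E\Big[\varphi_n\Big(1-\frac pn\mathbf 1\{|T_J(0)|>\lambda\}\Big)\Big]+O(1/n).$$
Pass to the limit using (7). As $\varphi$ is arbitrary,
$$\zeta=1-\kappa\,\mathbb P_*(|\zeta B+\nu Z|>\lambda)\quad\text{almost surely}.\tag{8}$$

This rules out $\nu=0$, which would force $\zeta=0$ and make (8) read $0=1$. Next, for $c>0$, Markov's inequality, (6) and (7) give
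$$C/c\ \ge\ \lim\mathbb P(\hat b_J>c)=\mathbb P\big(\zeta(B-c)+\nu Z>\lambda\big)\ \ge\ \mathbb P(\zeta\le0,\ \zeta B+\nu Z>\lambda).$$
Let $c\to\infty$. Since $\nu>0$, it follows that $\zeta>0$ almost surely. With $\tau=\nu/\zeta$, equation (8) is the first equation of (2).

**Step 4: the second equation.** Put
$$b=\eta(B+\tau Z;\lambda/\zeta),\qquad U=b-B,\qquad s=\operatorname{clip}(\zeta B+\nu Z).$$
The definition of $\eta$, integration by parts in $Z$, and (8) give
$$s=\nu Z-\zeta U\in\lambda\,\partial|b|,\qquad \kappa\,\mathbb E_*[ZU]=\tau(1-\zeta)=\tau-\nu.\tag{9}$$

For $c\ne0$, we have $b>c$ exactly when $\zeta(B-c)+\nu Z>\lambda\operatorname{sgn}c$. So (6) and (7) imply $(\zeta_n(r),\nu_n(r),\hat b_J)\Rightarrow(\zeta,\nu,b)$.

Take the inner product of $r=\varepsilon+X(\beta-\hat b)$ with $r$, and use optimality:
$$\|r\|^2=\varepsilon^\top r+\sum_j\big(\beta_j\operatorname{clip}T_j(0)-\lambda|\hat b_j|\big).$$
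Multiply by $\varphi_n\mathbf 1_{\Omega_n}/n$ and take expectations. We may pass to the limit because $\beta_J$ and $\hat b_J\mathbf 1_{\Omega_n}$ are bounded in $L^2$. Since $\varphi$ is arbitrary and $\lambda|b|=sb$, we obtain, almost surely,
$$\nu^2=\sigma^2\zeta-\kappa\,\mathbb E_*[sU]=\sigma^2\zeta-\nu(\tau-\nu)+\kappa\zeta\,\mathbb E_*U^2.$$
Cancel $\nu^2$ and divide by $\zeta$. The result is $\tau^2=\sigma^2+\kappa\,\mathbb E_*U^2$, the second equation of (2). In particular, a positive solution exists.

**Step 5: uniqueness.** Take two positive solutions $(\zeta,\tau)$ and $(\zeta',\tau')$ of (2). Define $\nu,U,s$ and $\nu',U',s'$ from the same $(B,Z)$. Both satisfy (9). Use monotonicity of $\partial|\cdot|$, and then expand using (2) and (9):
$$0\le\kappa\,\mathbb E[(s-s')(U-U')]=-(\nu-\nu')^2-(\zeta+\zeta')\big(\tau\tau'-\sigma^2-\kappa\,\mathbb E[UU']\big).$$

The vectors $(\sigma,\sqrt\kappa\,U)$ and $(\sigma,\sqrt\kappa\,U')$ in $\mathbb R\oplus L^2$ have norms $\tau$ and $\tau'$. By Cauchy–Schwarz, the last bracket is nonnegative. So $\nu=\nu'$ and the two vectors are parallel. They have the same first coordinate, so they are equal. Hence $\tau=\tau'$ and $\zeta=\zeta'$.

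Every subsequential limit in Step 2 is therefore the same constant. ∎

## 5. Finitely many columns, and part (a)

**Proposition 4.** *Let $\beta$ be regular. Let $A$ be a set of $k$ columns, where $k$ and $\beta_A$ do not depend on $n$. For each method,*
$$(\hat b_j)_{j\in A}\Rightarrow\big(\psi(\beta_j+\tau Z_j)\big)_{j\in A},\qquad (P_j)_{j\in A}\Rightarrow\big(\pi(\beta_j/\tau+Z_j)\big)_{j\in A}.$$

*Proof.* Fix $c\in\mathbb R^A$ and let $v=R_A(y-X_Ac)$. Then $v\approx R_A(y-X_A\beta_A)$. The latter is the residual in model (1) with the columns in $A$ deleted, and that model is still regular. Proposition 3 and (4) give
$$\nu_n(v)\to\zeta\tau,\qquad X_A^\top v\Rightarrow\big(\zeta(\beta_j-c_j+\tau Z_j)\big)_{j\in A}.\tag{10}$$

*Marginal.* Take $c=0$. Then $\hat b_A=X_A^\top v$ and $P_j=\pi(\hat b_j/\nu_n(y))$, so both claims follow.

*Least squares.* Take $c=0$. Then $\hat b_A=(X_A^\top R_AX_A)^{-1}X_A^\top v$. The projection $R_A$ has rank $n-p+k$ and is independent of $X_A$, so $X_A^\top R_AX_A\to\zeta I$. This proves the first claim.

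Given the data, the resampled $j$th coefficient has the law of $\nu_n(R_jy)\,ng_1/\|g\|^2$, where $g\sim\mathcal N(0,I_{n-p+1})$. Since $ng_1/\|g\|^2\Rightarrow Z/\zeta$ and $\nu_n(R_jy)\to\zeta\tau$, we get $P_j=\pi(\hat b_j/\tau)+o_P(1)$.

*Lasso.* For $k=1$, (10) gives the limit of $T_j(c)$. By (6), $\hat b_j\Rightarrow\psi(\beta_j+\tau Z)$, and in particular $\hat b_j=O_P(1)$.

For general $k$, fix $j\in A$ and apply this to the model with column $j$ deleted. Its fitted coefficients $b'$ on $A\setminus\{j\}$ are $O_P(1)$. By the Lipschitz property,
$$R_j(y-c_jx_j)\approx R_j(y-\beta_jx_j)=R_A\big(y-\beta_jx_j-X_{A\setminus\{j\}}b'\big)\approx v.$$
The vector $u=R_j(y-c_jx_j)-v$ thus has norm $O_P(1)$, and it is a function of $(y-c_jx_j,X_{-j})$. By (4), $x_j^\top u=o_P(1)$.

Hence $(T_j(c_j))_{j\in A}$ has the same limit as $X_A^\top v$ in (10). By (6), the joint distribution function of $\hat b_A$ converges as claimed at every $c$ with nonzero entries. For the p-values, take $c=0$ and note that $P_j=\pi\big(T_j(0)/\nu_n(R_j(y))\big)$. ∎

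**Proof of (a).** The first assertion is the case $k=1$.

In the correlated model, write the tested covariate as $M\xi+\sqrt n\,x$, where $x\sim\mathcal N(0,I_n/n)$ is independent of $M$. Then
$$y=hx+M\theta'+\varepsilon,\qquad \theta'=\theta+h\xi/\sqrt n,\qquad \theta'^\top\Sigma\theta'\to V.$$
Resampling changes only $x$. The term $M\xi$ adds a constant to the marginal statistic, and the least squares projection annihilates it.

The proof of Proposition 4 with $k=1$ therefore applies, with $H=M$. It needs only the limits of $\zeta_n$ and $\nu_n$ at $M\theta'+\varepsilon$ and at the projection of $\varepsilon$. These follow as in the first two sentences of the proof of Proposition 3, with $V$ in place of $\kappa\mathbb EB^2$. ∎

## 6. Selection: parts (b) and (c)

Let $\hat D_0(t)$ and $\hat D_1(t)$ be the numbers of nulls and non-nulls in $\mathcal S_t$, divided by $p$. Let $D_0,D_1,N$ be the limits of $\hat D_0,\hat D_1,\hat N$ in the independent model, and put $D=D_0+D_1$. For example, BH has $D_1(t)=\mathbb P(B\ne0,\,P\le t)$ and $N(t)=t$. Define
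$$d_i(q)=\sup\{D_i(t):N(t)\le qD(t)\},\qquad\sup\emptyset=0.$$
We prove that, for all but countably many $q$,
$$\mathrm{TPP}\to\frac{d_1(q)}{1-\gamma},\qquad \mathrm{FDP}\to\frac{d_0(q)}{d_0(q)+d_1(q)}\tag{11}$$
in probability, the second whenever its denominator is positive.

**Pointwise convergence.** Take $\beta$ to be the first $p$ terms of one i.i.d. sequence, and condition on that sequence. Almost surely $\beta$ is regular. So is the knockoff coefficient vector $(\beta,0)\in\mathbb R^{2p}$, with the parameters stated in (c).

Apply Proposition 4 with $A=\{1,2\}$ for (b), and with $A=\{1,2,p+1,p+2\}$ for (c). Then average over the sequence. The pairs $(\mathbf 1\{\beta_j=0\},P_j)$ for $j=1,2$ converge jointly to independent copies of $(\mathbf 1\{B=0\},P)$. The same holds with $W$ in place of $P$. By exchangeability and Chebyshev's inequality, $\hat D_0(t),\hat D_1(t),\hat N(t)$ converge in probability to $D_0(t),D_1(t),N(t)$ for each $t$.

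**Uniform convergence.** These functions are monotone in $t$, and their limits are continuous. If $P$ or $W$ has no atoms, Pólya's argument makes the convergence uniform.

For lasso knockoffs, the same argument gives uniformity on $t\le1/\delta$ for each $\delta>0$. By Markov's inequality, it extends to all $t$ once we show that
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\mathbb P(0<|W_1|<\delta)=0.\tag{12}$$

Let $A=\{1,p+1\}$. Let $Q\subset\mathbb R^2$ be an open quadrant or an open half-axis, of dimension $\ell$. If $\hat b_A$ and $u$ lie in $Q$, then replacing $y$ by $y+X_Au$ replaces $\hat b_A$ by $\hat b_A+u$, because the residual and the signs are unchanged. This shift changes the law of the data by at most $\mathbb E\|X_Au\|/\sigma\le\|u\|/\sigma$ in total variation. So, for Borel $E\subset Q$,
$$\mathbb P(\hat b_A\in E)\le\mathbb P(\hat b_A\in E+u)+\|u\|/\sigma.$$
Averaging over $u\in Q$ with $\|u\|_\infty<\rho$ gives
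$$\mathbb P(\hat b_A\in E)\le\rho^{-\ell}\operatorname{vol}_\ell(E)+2\rho/\sigma.$$
For fixed $L$, the volume of $E=\{b\in Q:\|b\|\le L,\ 0<|f(b)|<\delta\}$ tends to zero with $\delta$. There are eight sets $Q$, the vector $\hat b_A$ is tight, $\rho$ is arbitrary, and $f(0,0)=0$. This proves (12).

**The threshold.** The candidate sets are nested. So the numbers of false and true discoveries, divided by $p$, are
$$\hat d_i=\sup\{\hat D_i(t):\hat N(t)\le q\hat D(t)\},\qquad i=0,1,$$
where $\hat D=\hat D_0+\hat D_1$.

Fix $\delta\in(0,q)$. With probability tending to one, the three uniform errors sum to at most $\delta^2$. On that event, whenever $D(t)\ge\delta$,
$$N(t)\le(q-\delta)D(t)\ \Longrightarrow\ \hat N(t)\le q\hat D(t)\ \Longrightarrow\ N(t)\le(q+\delta)D(t).$$
At all other $t$, both $D_i(t)$ and $\hat D_i(t)$ are at most $2\delta$. Therefore
$$d_i(q-\delta)-2\delta\le\hat d_i\le d_i(q+\delta)+2\delta.$$

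Thus $\hat d_i\to d_i(q)$ wherever $d_i$ is continuous. Since $d_i$ is monotone, this excludes only countably many $q$, and (11) follows. By Glivenko–Cantelli, the same argument gives the same limits in the independent model. The theorem is proved. ∎

## 7. Two by-products

Lemma 1 also gives the other two theorems in the main text of [1]. Both concern the marginal statistic, and neither is used above.

**Retrospective sampling (Theorem 8 of [1]).** Suppose each observation is kept with probability $g(y_i)$, where $g$ is not almost everywhere zero, until $n$ are collected. Put $s^2=\sigma^2+V$, with $V=\kappa\mathbb EB^2$ in settings (b) and (c). For $Y\sim\mathcal N(0,s^2)$, put $m^2=\mathbb E[Y^2g(Y)]/\mathbb E g(Y)$.

Given the coefficients, the retained responses are i.i.d., with bounded fourth moments and second moment tending to $m^2$. So $\nu_n(y)\to m$.

Sampling on $y$ does not change the law of the covariates given $y$. Hence (3) still holds with $e=v=y$, where the columns outside $A$ are absorbed into the noise, whose variance tends to $s^2$. It gives
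$$X_A^\top y=\frac{m^2}{s^2}\Big(\beta_A+\frac{s^2}{m}Z\Big)+o_P(1).$$
The common factor affects neither the CRT nor knockoffs with $f(x,y)=x-y$. So (a), (b) and this case of (c) hold with $\tau=s^2/m$, by Section 6.

**Unlabeled data (Theorem 4 and Conjecture 1 of [1]).** In the correlated model of (a), suppose $M$ and $x$ have $n_*$ rows, of which only the first $n$ have responses. Assume $n/n_*\to\kappa_*$ and $\omega=1-\kappa\kappa_*>0$. Pad $y$ and $\varepsilon$ with zeros. Let $R$ project onto the orthogonal complement of the columns of $M$. Its rank is $d=n_*-p+1$.

The conditional CRT of [1] redraws $Rx$ uniformly on the sphere of radius $\|Rx\|$ in the range of $R$. After centering, its statistic is proportional to $x^\top v$, where $v=Ry$. Since $n\|Rx\|^2/d\to1$, its p-value is $\pi(x^\top v/\nu_n(v))+o_P(1)$. The unlabeled coordinates of $x$ are independent $\mathcal N(0,1/n)$ variables, so (4) remains valid:
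$$x^\top v=h\,\zeta_n(v)+\nu_n(v)Z+o_P(1).$$

Let $w=M\theta'$, and let $\Pi$ project onto $w^\perp$. Given $(w,x,\varepsilon)$, rotation invariance makes the range of $R$ a uniform $d$-dimensional subspace of $w^\perp$. Since $d/n_*\to\omega$, it follows that $a^\top Rb=\omega\,a^\top\Pi b+o_P(n)$ for $a,b\in\{y,\varepsilon\}$.

The law of large numbers gives $\|(I-\Pi)y\|^2/n\to\kappa_*V$, while $\|(I-\Pi)\varepsilon\|=O_P(1)$. Hence $\zeta_n(v)\to\omega$ and $\nu_n(v)^2\to\omega\big(\sigma^2+(1-\kappa_*)V\big)$. The effect size is therefore exactly
$$\frac{h\sqrt{1-\kappa\kappa_*}}{\sqrt{\sigma^2+(1-\kappa_*)V}},$$
which proves Conjecture 1 of [1]. The two bounds in their Theorem 4 follow from
$$1\ \ge\ \omega(1-\kappa_*)\ \ge\ \max\{0,\,1-(1+\kappa)\kappa_*\},\qquad 1+\kappa\le\frac{(1+\sqrt\kappa)^2}{(1-\sqrt{\kappa\kappa_*})^2}.$$
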